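\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{rem}{section}
\allowdisplaybreaks[4]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Odd Ranks and Odd Durfee Symbols Modulo Powers of 2]
{Odd Ranks and $k$-Marked Odd Durfee Symbols Modulo Powers of 2}
\author{Claude}
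\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D_k^0(n)$ be the number of $k$-marked odd Durfee symbols of $n$. Wang proved Andrews' conjectures that $\D_2^0(n)$ and $\D_3^0(n)$ are even on six arithmetic progressions. We prove that, for all $k$ and $j$, the number $\D_k^0(n)$ is divisible by $2^j$ as soon as sufficiently many primes divide $3n-1$ to an odd power. This holds for almost all $n$, and for $k\ge2$ the number of $n\le x$ with $2^j\nmid\D_k^0(n)$ is $x(\log x)^{-1+o(1)}$. We prove similar divisibility results for the coefficients of the mock theta function $\omega(q)$, for odd ranks modulo any power of 2, and for the smallest parts function. We also determine, for every $k\ge 2$, all parity congruences of the shape conjectured by Andrews.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers, and $p(n)$ is the number of such partitions. Dyson's rank, the largest part minus the number of parts, accounts for Ramanujan's congruences for $p(n)$ modulo 5 and 7. Andrews \cite{Andrews} showed that the symmetrized moments of the rank count marked Durfee symbols. He also built a parallel theory for Watson's mock theta function $\omega(q)$, given by
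\begin{align*}
q\omega(q)=\sum_{n=0}^\infty\frac{q^{2n(n+1)+1}}{(q;q^2)_{n+1}^2}=:\sum_{n=1}^\infty p_\omega(n)q^n .
\end{align*}
Here $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$, and we write $J_m=(q^m;q^m)_\infty$.

\begin{defn}
An \textit{odd Durfee symbol of $n$} consists of an integer $D\ge0$ and two partitions, called its rows, into odd parts at most $2D+1$, whose parts together add up to $n-(2D^2+2D+1)$. Its \textit{odd rank} is the length of the first row minus the length of the second.
\end{defn}

Let $N^0(m,n)$ count the odd Durfee symbols of $n$ with odd rank $m$, and let $N^0(a,M;n)$ count those with odd rank $\equiv a\pmod M$. We put
\begin{align*}
R_1^0(z;q):=\sum_{n\ge1}\sum_{m\in\Z}N^0(m,n)z^mq^n .
\end{align*}
By \cite[Corollary 29]{Andrews}, the number of $k$-marked odd Durfee symbols of $n$ is
\begin{align}\label{D-def}
\D_k^0(n)=\sum_{m\in\Z}\binom{m+k-1}{2k-2}N^0(m,n).
\end{align}
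In particular $\D_1^0(n)=p_\omega(n)$. Andrews showed that $\D_k^0(n)$ is even when $n\not\equiv k\pmod 2$, and he conjectured that
\begin{align}
\D_2^0(8n+b)&\equiv0\pmod 2,\quad b\in\{4,6\},\label{A1}\\
\D_3^0(16n+b)&\equiv0\pmod 2,\quad b\in\{1,9,11,13\}.\label{A2}
\end{align}
Wang \cite{Wang} proved both conjectures. He also found many congruences for $N^0(a,M;n)$ with $M\in\{2,4,8\}$, modulo powers of 2 up to $512$.

Later work includes identities for odd ranks modulo 3 and 6 by Cui and Gu \cite{CG} and modulo 12 by Xia \cite{Xia}, congruences modulo powers of 5 by Mao and Zhou \cite{MZ}, and the modular transformation theory of Mao \cite{Mao}. For automorphic properties of the moments see \cite{ABL}. It is known that $p_\omega(n)$ is odd exactly when $3n-1$ is twice a square \cite[Theorem 4.4]{Wang-parity}. Chen and Garvan \cite{ChenGarvan} described several other mock theta functions modulo 4 by means of class numbers.

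Our aim is to treat all $k$ and all powers of 2 at once. Let $t(M)$ denote the number of odd primes that divide $M$ to an odd power.

\begin{theorem}\label{thm-main}
For all positive integers $k$ and $j$ there is an integer $T=T(k,j)$ such that
\begin{align*}
\D_k^0(n)\equiv0\pmod{2^j}\quad\text{whenever } t(3n-1)\ge T.
\end{align*}
If $k\ge2$, the congruence also holds whenever $2^T\mid 3n-1$.
\end{theorem}

The last assertion gives, for each $k\ge2$ and each $j$, an analog of the case $b=11$ of \eqref{A2}. The first one gives
\begin{align*}
\D_k^0(P^2n+b)\equiv0\pmod{2^j}
\end{align*}
whenever $P$ is a product of $T$ distinct primes $\ge5$ and $\gcd(3b-1,P^2)=P$. So every arithmetic progression contains a subprogression on which $2^j$ divides $\D_k^0$. Moreover, the congruence holds on a set of density one, and we can find the size of the exceptional set up to a power of $\log\log x$.

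\begin{theorem}\label{thm-count}
Let $k\ge2$ and $j\ge1$. As $x\to\infty$ we have
\begin{align*}
\frac{x}{\log x}\ll\#\{n\le x:\ 2^j\nmid\D_k^0(n)\}\ll\frac{x(\log\log x)^{T(k,j)}}{\log x}.
\end{align*}
The upper bound also holds for $k=1$.
\end{theorem}

For the moduli considered by Andrews we give the complete list of parity congruences.

\begin{theorem}\label{thm-list}
Let $k\ge2$. Put $L=8$ if $k$ is even and $L=16$ if $k$ is odd, and let $0\le b<L$ with $b\equiv k\pmod2$. Then $\D_k^0(Ln+b)$ is even for all $n\ge0$ if and only if $(k,b)$ appears in the following table.
\begin{align*}
\begin{array}{c|c|c|c|c|c|c|c}
k&2&3&4&5&7&9&11\\\hline
b&4,6&1,9,11,13&6&9,13,15&1,13&13&1
\end{array}
\end{align*}
\end{theorem}

Thus the lists in \eqref{A1} and \eqref{A2} are complete, and all the other values of $k$ together contribute exactly eight more congruences. Theorem \ref{thm-main} is a special case of the following result.

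\begin{theorem}\label{thm-general}
Let $\xi:\Z_2\to\Q_2$ be continuous. Then $\sum_m\xi(m)N^0(m,n)$ tends to $0$ in $\Q_2$ as $t(3n-1)\to\infty$. If $\xi(0)=0$, it also tends to $0$ as $3n-1\to0$ in $\Z_2$.
\end{theorem}

Let $\spt(n)$ be the total number of smallest parts in the partitions of $n$ \cite{Andrews-spt}. Its parity was determined in \cite{FO,AGL}.

\begin{corollary}\label{cor}
Fix integers $a$ and $e,j\ge1$. Then $2^j\mid N^0(a,2^e;n)$ if $t(3n-1)$ is sufficiently large, and $2^j\mid\spt(n)$ if $t(24n-1)$ is sufficiently large. In particular, both congruences hold for almost all $n$.
\end{corollary}

\begin{rem}
(1) Our proof gives no explicit value of $T(k,j)$, and we leave its true size open.

(2) The new point in Theorem \ref{thm-list} is that the list is complete. We have not been able to compare its individual entries with the congruences in \cite{Xia}, and we claim no priority for them.
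\end{rem}

The proofs use several known ideas. The induction in Lemma \ref{lem-L} is Zhao's method \cite{Zhao}, in the modular symbol form used in weight 2 by Cai, Li and Zhai \cite{CLZ} and by Adachi, Nomoto and Shii \cite{ANS}. Lemma \ref{lem-nil} is a variant of the nilpotence of Hecke operators modulo 2, for which see \cite{OT} and, in level 9, \cite{CMM}. The Borcherds product in Section \ref{sec-omega} is due to Bruinier and Ono \cite{BO}, and it was applied to the parity of $p(n)$ in \cite{Ono,OS}.

Section \ref{sec-pre} lists the identities we need. In Section \ref{sec-modular} we show that the coefficients of certain modular forms of half-integral weight tend to zero 2-adically. In Section \ref{sec-omega} we prove the same for $\omega(q)$, which is not modular. The results stated above are deduced in Section \ref{sec-proofs}.

\section{Preliminaries}\label{sec-pre}

Put $X=z+z^{-1}$. Pairing the terms in \cite[Eq.\ (8.5)]{Andrews} and using \cite[Theorem 21]{Andrews}, we have
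\begin{align}\label{R-exp}
R_1^0(z;q)=\sum_{k,n\ge1}\D_k^0(n)(X-2)^{k-1}q^n
=\frac1{J_2}\sum_{l\ge0}\frac{(-1)^l(1-q^{4l+2})q^{3l^2+3l+1}}{1-Xq^{2l+1}+q^{4l+2}}.
\end{align}
We define
\begin{gather*}
\varphi(z;q):=\sum_{n\in\Z}z^nq^{n^2},\qquad
\psi(z;q):=J_1(-zq;q)_\infty(-q/z;q)_\infty,\\
\Pi(z;q):=(zq;q)_\infty(q/z;q)_\infty/J_1^2 .
\end{gather*}
By the triple product identity,
\begin{align}\label{phi-diss}
\varphi(z;q)=\varphi(z^2;q^4)+qX\psi(z^2;q^8).
\end{align}
Let $R_1(z;q)$ be the generating function of Dyson's rank, and define $g$ by $R_1(x;q)=(1-x)(1+xg(x;q))$. Then $R_1^0(z;q)=qg(zq;q^2)$ \cite[Section 2]{Wang}. Write $R_{\rm odd}$ and $R_{\rm even}$ for the parts of $R_1^0(z;q)$ that are odd and even in $q$. The formulas for $g(x;q)\pm g(-x;q)$ in \cite[Lemma 2.2]{Wang}, which go back to Ramanujan, become
\begin{align}
R_{\rm odd}&=-q^{-1}R_1^0(-z^2;q^4)+\frac{qJ_4^5}{J_2^2\,\varphi(z^2;q^4)\varphi(-z^2;q^2)},\label{R-odd}\\
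XR_{\rm even}&=-R_1(-z^2;q^8)+\frac{J_4^5}{J_2^2\,\psi(z^2;q^8)\varphi(-z^2;q^2)}\label{R-even}
\end{align}
after the substitution $(x,q)\mapsto(zq,q^2)$. From \cite[Theorem 3.1]{Wang} we have
\begin{equation}\label{omega-diss}
\begin{gathered}
\sum_{n\equiv1\,(4)}p_\omega(n)q^n=\frac{qJ_8^9}{J_4^6J_{16}^2},\qquad
\sum_{n\equiv2\,(4)}p_\omega(n)q^n=\frac{2q^2J_8^3J_{16}^2}{J_4^4},\\
\sum_{n\equiv4\,(8)}p_\omega(n)q^n=\frac{4q^4J_{16}^{10}}{J_8^9},\qquad
\sum_{n\equiv3\,(4)}p_\omega(n)q^n=-q^3\omega(-q^4)+\frac{4q^3J_{16}^6}{J_4^2J_8^3}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-PDE}
(Cf.\ \cite{BZ}.) We have
\begin{align*}
\sum_{m,n}(3n-1+m^2)N^0(m,n)z^mq^n=2q\frac{J_2^{11}}{J_1^6}\cdot\frac{\Pi(z;q^2)^3}{\Pi(z;q)^3}.
\end{align*}
\end{lemma}
\begin{proof}
With $\delta_x=x\,\partial/\partial x$, the rank--crank equation \cite[Theorem 1.1]{AG} reads
\begin{align*}
\big(6\delta_q+(\delta_x+1)(\delta_x+2)\big)g(x;q)=\frac{2J_1^5}{(x;q)_\infty^3(q/x;q)_\infty^3}.
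\end{align*}
A monomial $x^mq^b$ of $g(x;q)$ becomes $z^mq^n$ in $qg(zq;q^2)$, where $n=m+2b+1$. Finally, $6b+(m+1)(m+2)=3n-1+m^2$.
\end{proof}

From now on $q=e^{2\pi i\tau}$. We fix a field isomorphism $\C\cong\C_2$ and let $v$ be the resulting valuation on $\C$, with $v(2)=1$. \emph{Unless stated otherwise, limits and bounds for coefficients refer to $v$, and limits of $q$-series are uniform in the coefficients.} Holomorphic modular forms of integral or half-integral weight have bounded coefficients, because their spaces have bases with algebraic integer coefficients (see \cite[Lemma 8]{SS}).

Let $G_{2i}(q)=-B_{2i}/4i+\sum_{n\ge1}\sigma_{2i-1}(n)q^n$, and let $\mathcal G$ be the $\Q$-algebra generated by the series $G_{2i}(q^{2^e})$ with $i\ge1$ and $e\ge0$.

\begin{lemma}\label{lem-G}
Every element of $\mathcal G$ is a limit of finite sums of holomorphic modular forms of even weight on the groups $\Gamma_0(2^a)$. If a finite product of factors $\Pi(z^d;q^{2^e})^{\pm1}$ is expanded in powers of $\log z$ or of $X-2$, then its coefficients lie in $\mathcal G$. In the second case they also lie in $\Z[[q]]$.
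\end{lemma}
\begin{proof}
The series $G_{2i}$ is modular for $i\ge2$, and $G_2$ is the limit of the modular forms $G_2(q)-2^aG_2(q^{2^a})$. The other assertions follow from $\Pi(z;q)\in\Z[X][[q]]$ and
\begin{equation*}
\log\Pi(e^u;q)=-2\sum_{i\ge1}\frac{u^{2i}}{(2i)!}\big(G_{2i}(q)-G_{2i}(0)\big).\qedhere
\end{equation*}
\end{proof}

\section{Modular Forms Modulo Powers of 2}\label{sec-modular}

Let $\mathcal N$ be the set of series $\sum_{M\ge1}a(M)q^M$ with bounded coefficients such that $a(M)\to0$ as $t(M)\to\infty$. Let $\mathcal N_0\subset\mathcal N$ consist of those for which, in addition, $a(M)\to0$ as $v(M)\to\infty$. Both sets are vector spaces. They are closed under limits and under multiplication of $a(M)$ by a polynomial in $M$.

\begin{lemma}\label{lem-nil}
Let $\kappa\ge2$ and $a\ge1$. Every eigenvalue of $U_2$, or of $T_p$ for a prime $p\ge5$, on $S_{2\kappa}(\Gamma_0(9\cdot2^a))$ has positive valuation.
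\end{lemma}
\begin{proof}
The group $\Gamma=\Gamma_0(18)/\{\pm1\}$ has no elliptic elements, genus 0 and eight cusps. So it is free of rank 7, and $H^1(\Gamma,\C)\cong M_2(\Gamma_0(18))$ consists of Eisenstein series. On this space the eigenvalues of $T_p$ are $\pm(1+p)$, and those of $U_2$ are $1,1,1,-1,2,2,-2$. Hence on $H^1(\Gamma,\F_2)=H^1(\Gamma,\Z)\otimes\F_2$ the operator $T_p$ is nilpotent, and $U_2$ has four nonzero eigenvalues.

For a lattice $V$, the group $H^1(\Gamma,V)\otimes\F_2$ embeds in $H^1(\Gamma,V/2V)$. So the Hecke eigenvalues on $H^1(\Gamma,V\otimes\C)$, with their multiplicities, reduce to eigenvalues on $H^1(\Gamma,V/2V)$. Let $V_0$ be the lattice of integral forms $P(y_1,y_2)$ of degree $2\kappa-2$, on which $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ acts by $P\mapsto P(\alpha y_1+\beta y_2,\gamma y_1+\delta y_2)$.

By the Eichler--Shimura isomorphism and Shapiro's lemma (see \cite{AS}), the eigenvalues of $T_p$ in question occur in $H^1(\Gamma,V\otimes\C)$. Here $V=V_0\otimes\Z[\Omega]$, and $\Omega$ is the set of points $(c:d)\in\mathbb P^1(\Z/2^a\Z)$ with $c$ even. The integral matrices with odd determinant and even lower left entry act on $V/2V$ through a subgroup of $\mathrm{GL}_2(\Z/2^a\Z)$ of 2-power order. Thus $V/2V$ has a stable filtration whose quotients are the trivial module $\F_2$. It follows that $T_p$ is nilpotent on $H^1(\Gamma,V/2V)$.

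Since $U_2$ lowers the level when $a\ge2$, its nonzero eigenvalues occur in level 18. The multiples of $y_2$ form a submodule of $V_0/2V_0$ with quotient $\F_2$, and this submodule is killed by the matrices $\left(\begin{smallmatrix}1&\beta\\0&2\end{smallmatrix}\right)$ defining $U_2$. So $U_2$ has at most four unit eigenvalues on $M_{2\kappa}(\Gamma_0(18))$. The Eisenstein series already supply $1,1,1,-1$, and none is left for the cusp forms.
\end{proof}

\begin{lemma}\label{lem-L}
Let $F=\sum\lambda(n)q^n$ be a newform of weight $2\kappa$ with trivial character, whose level has no prime factor $\ge5$. Suppose that $v(\lambda(p))>0$ for all primes $p\ge5$. Then there are constants $\varepsilon>0$ and $C$ such that
\begin{align*}
v\big(L(F\otimes\leg{\cdot}{D},\kappa)\big)\ge\varepsilon\,t(D)-C
\end{align*}
for all squarefree $D\ge1$ prime to $6$.
\end{lemma}
\begin{proof}
The $\lambda(p)$ lie in one number field, so we can choose $0<\varepsilon\le1$ with $v(\lambda(p))\ge\varepsilon$ for all $p\ge5$. For $r\in\Q/\Z$ put $\Lambda(r)=\int_0^\infty F(r+iy)y^{\kappa-1}\,dy$. Then
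\begin{align*}
i^\kappa D^{\kappa-1}\Lambda(b/D)=\int_{b/D}^{i\infty}F(\tau)(D\tau-b)^{\kappa-1}\,d\tau .
\end{align*}
Using continued fractions, we split the path into $\mathrm{SL}_2(\Z)$-translates of $(0,i\infty)$. This writes the right side as an integral combination of the finitely many numbers $\int_0^{i\infty}(F|\gamma)(\tau)\tau^l\,d\tau$ with $\gamma\in\mathrm{SL}_2(\Z)$ and $0\le l\le2\kappa-2$. Hence there is a constant $C_0$ with $v(\Lambda(b/D))\ge-C_0$ for all $b$ and all odd $D$.

For $d\mid D$ let $S(d,D)=\sum_{b\in(\Z/D\Z)^\times}\leg bd\Lambda(b/D)$. The Hecke relation for $F$ gives
\begin{align*}
\sum_{l=0}^{p-1}\Lambda\Big(\frac{r+l}p\Big)=p^{1-\kappa}\lambda(p)\Lambda(r)-\Lambda(pr).
\end{align*}
Let $p\nmid 6D$. We take $r=b/D$, sum against $\leg bd$, and remove the terms whose numerators are divisible by $p$. The result is
\begin{align}\label{S-rec}
S(d,pD)=\Big(p^{1-\kappa}\lambda(p)-2\leg pd\Big)S(d,D).
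\end{align}
On the other hand,
\begin{align}\label{S-sum}
\sum_{d\mid D}S(d,D)=\sum_{b\in(\Z/D\Z)^\times}\Lambda(b/D)\prod_{p\mid D}\Big(1+\leg bp\Big)
\end{align}
has valuation at least $t(D)-C_0$.

We claim that $v(S(D,D))\ge\varepsilon t(D)-C_0$. By induction on $t(D)$ and by \eqref{S-rec}, this bound holds for every term $S(d,D)$ of \eqref{S-sum} with $d<D$. It therefore holds for the remaining term. Finally, $S(D,D)$ equals $\Gamma(\kappa)(2\pi)^{-\kappa}L(F\otimes\leg{\cdot}{D},\kappa)$ times a Gauss sum whose square is $\pm D$.
\end{proof}

We recall the results we need on half-integral weight. Let $4\mid N$, let $\chi$ be a real character, and let $\kappa\ge2$. By Shimura \cite{Shimura} and Niwa \cite{Niwa}, the space $S_{\kappa+1/2}(N,\chi)$ is a direct sum of common eigenspaces of the operators $T_{p^2}$, $p\nmid N$. The eigenvalues on each of them are those of a newform $F_0$ of weight $2\kappa$, trivial character and level dividing $N/2$.

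Let $\sum a(n)q^n$ lie in such an eigenspace, and fix a class in $\prod_{p\mid N}\Q_p^\times/\Q_p^{\times2}$. By Waldspurger's theorem there is a constant $C$ such that
\begin{align}\label{Wald}
a(n)^2=Cn^{\kappa-1/2}L\big(F_0\otimes\chi\cdot\leg{(-1)^\kappa n}{\cdot},\kappa\big)
\end{align}
for all squarefree $n$ in this class. Here the $L$-function is that of the newform attached to the twist. Formula \eqref{Wald} combines \cite[Corollaire 2]{W81} with the fact that $a(n)\ne0$ forces the $L$-value to be nonzero \cite{W80}; see also \cite{BM}.

\begin{theorem}\label{thm-half}
Let $f$ be a weakly holomorphic modular form of weight in $\frac12+\Z$ on $\Gamma_0(9\cdot2^a)$, $a\ge2$, with a real character. Suppose that $f$ has bounded coefficients and vanishes at every cusp whose denominator is divisible by $2^a$. Then $f\in\mathcal N_0$.
\end{theorem}
\begin{proof}
The form $\theta=\eta(2^{a-1}\tau)^{16}/\eta(2^a\tau)^8$ has weight 4 on $\Gamma_0(2^a)$, is congruent to 1 modulo 2, and vanishes at all the other cusps. So $f\theta^{2^r}$ is a cusp form for large $r$, and it tends to $f$. We may therefore assume that $f=\sum a(n)q^n$ is a cusp form of weight $\kappa+\frac12\ge\frac52$ lying in one of the eigenspaces above.

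A $U_4$-eigenform has a nonzero Shimura lift, and this lift is a $U_2$-eigenform with the same eigenvalue. By Lemma \ref{lem-nil}, all eigenvalues of $U_4$ thus have positive valuation. Hence $f|U_4^r\to0$, that is, $a(n)\to0$ as $v(n)\to\infty$.

To prove that $f\in\mathcal N$, write an index as $nm_1^2m_2^2$, where $n$ is squarefree, $m_1$ has no prime factor $\ge5$, and $m_2$ is prime to 6. By the Hecke relations, $a(nm_1^2m_2^2)$ is an algebraic integer times the $n$-th coefficient of $f|U_{m_1^2}$. The forms $f|U_{m_1^2}$ lie in the same eigenspace and have uniformly bounded coefficients. So their coordinates in a fixed basis are bounded. It is therefore enough to treat the squarefree indices $n$, for each member of that basis.

We may restrict $n$ to one of the finitely many classes at 2 and 3. Then $n=eD$, where $e\mid6$ is fixed and $D$ is prime to 6 and fixed modulo 24. The character in \eqref{Wald} is $\chi'\cdot\leg{\cdot}{D}$, with $\chi'$ a fixed real character modulo 24. By Lemma \ref{lem-nil}, the newform attached to $F_0\otimes\chi'$ satisfies the hypotheses of Lemma \ref{lem-L}. Now \eqref{Wald} gives $2v(a(n))\ge\varepsilon t(n)-O(1)$.
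\end{proof}

\begin{corollary}\label{cor-eta}
Let $f=\prod_i\eta(2^i\tau)^{r_i}$, where $\sum r_i$ is odd and $\sum2^ir_i\equiv16\pmod{24}$. Then $f(3\tau)A(3\tau)\in\mathcal N_0$ in each of the following cases:
\begin{enumerate}
\item $A$ is a holomorphic modular form of even weight on some $\Gamma_0(2^a)$, and $fA$ vanishes at $\infty$;
\item $A\in\mathcal G$ and $\sum2^ir_i>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For large $a$, the usual criterion for eta quotients shows that $f(3\tau)$ is weakly holomorphic on $\Gamma_0(9\cdot2^a)$ with a real character. If the denominator of a cusp $x$ is divisible by $2^a$, then $3x$ is $\Gamma_0(2^a)$-equivalent to $\infty$. So (1) follows from Theorem \ref{thm-half}, and (2) follows from (1) and Lemma \ref{lem-G}.
\end{proof}

\section{The Function $p_\omega(n)$ Modulo Powers of 2}\label{sec-omega}

Define $w(M)$ by $W:=q^2\omega(q^3)=\sum w(M)q^M$, so that $w(3n-1)=p_\omega(n)$. The goal of this section is the following theorem.

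\begin{theorem}\label{thm-omega}
We have $W\in\mathcal N$.
\end{theorem}

We begin with the relations that can be obtained from modular forms.

\begin{lemma}\label{lem-rel}
As $t(M)\to\infty$, the following quantities tend to $0$:
\begin{enumerate}
\item $w(M)$, for $4\nmid M$ and $M\not\equiv7\pmod8$;
\item $w(4M)+(-1)^Mw(M)$;
\item for a fixed prime $p\ge5$,
\begin{align*}
w(p^2M)+\leg{12M}{p}p^{-1}w(M)+p^{-1}w(M/p^2)-\leg p3(1+p^{-1})w(M).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
In \eqref{omega-diss} we replace $q$ by $q^3$ and divide by $q$. Corollary \ref{cor-eta} applies to the four products, and this gives (1) and (2).

For (3) we use \cite[Theorem 3.6]{Zwegers} and \cite[Corollary 4.2]{GP}; see also \cite[Section 4.1]{Waldherr}. For a suitable constant $C$, the function
\begin{align*}
\widehat W=W+C\sum_{m\ge1}(-1)^m\leg m3\Gamma\big(\tfrac12,4\pi m^2\operatorname{Im}\tau\big)q^{-m^2}
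\end{align*}
is a harmonic Maass form of weight $\frac12$ on $\Gamma_0(144)$ with character $\leg{12}{\cdot}$. Moreover, $2\widehat W(\tau/6)$ is a component of Zwegers' vector-valued form. Under $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $\alpha$ odd, it is sent to a multiple of the completion of $q^{1/3}\omega(\pm q^{1/2})$. Hence $\widehat W$ decays at every cusp with even denominator. This property is preserved by $T_{p^2}$.

The formula for $T_{p^2}$ on Fourier coefficients shows that the nonholomorphic part of $\widehat W$ has eigenvalue $\leg p3(1+p^{-1})$. So $\widehat W|T_{p^2}-\leg p3(1+p^{-1})\widehat W$ is weakly holomorphic, and its coefficients are the numbers in (3). Theorem \ref{thm-half} completes the proof.
\end{proof}

The difficult indices are $M\equiv23\pmod{24}$. For the rest of this section, $D\equiv23\pmod{24}$ is squarefree, and
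\begin{align*}
w_D(m):=(-1)^{m-1}\leg m3w(Dm^2),\qquad
B_D(n):=\sum_{\substack{mr=n\\ r\text{ odd}}}\leg{-D}{r}\frac{w_D(m)}{r}.
\end{align*}
The curve $X_0(6)$ has genus 0, with Hauptmodul
\begin{align*}
s=\frac{\eta(2\tau)\eta(6\tau)^5}{\eta(\tau)^5\eta(3\tau)}=q+5q^2+\cdots .
\end{align*}
Comparing divisors and first coefficients gives the classical identities
\begin{align}\label{s-id}
1+8s=\frac{\eta(2\tau)^4\eta(3\tau)^8}{\eta(\tau)^8\eta(6\tau)^4},\qquad
1+9s=\frac{\eta(2\tau)^9\eta(3\tau)^3}{\eta(\tau)^9\eta(6\tau)^3}.
\end{align}
In particular $s=-\frac19$ at the cusp $\frac12$. With $\Delta=\eta^{24}$, we also obtain
\begin{align}\label{s-Delta}
\frac{\Delta(2\tau)}{\Delta(\tau)}=\frac{s(1+9s)^3}{1+8s},\qquad
\Big(9+\frac1s\Big)^6=\frac{\Delta(2\tau)^2\Delta(3\tau)}{\Delta(\tau)\Delta(6\tau)^2}.
\end{align}

\begin{lemma}\label{lem-CM}
Write $8\sum_{n\ge1}B_D(n)q^n=\sum_{r\ge1}\beta_D(r)s^r$. Then
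\begin{enumerate}
\item $v(\beta_D(r))\ge2r$ for all $r$;
\item $\sum_{r\ge1}\beta_D(r)(-\frac19)^r\to0$ as $t(D)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=\Q(\sqrt{-D})$, with ring of integers $\mathcal O$ and class number $h$. Then $\mathcal O^\times=\{\pm1\}$, $2\mathcal O=\fq\bar\fq$ and $3\mathcal O=\fp\bar\fp$. For an ideal $\mathfrak n$ of norm 6, let $H(\mathfrak n)$ be the sum of the $h$ points $(\C/\fa,\mathfrak n^{-1}\fa/\fa)$ of $X_0(6)$, where $\fa$ runs over the ideal classes. We use the following fact from complex multiplication \cite[Chapter 12]{Lang}. For an ideal $\mathfrak b$, the number $\Delta(\mathfrak b^{-1}\fa)/\Delta(\fa)$ lies in the Hilbert class field and generates $\mathfrak b^{12}$, and the Galois group over $K$ acts on it by translating the class of $\fa$.

\emph{The Borcherds product.} By \cite[Theorem 6.1 and Section 8.2]{BO} there are integers $c(m)$, with $c(2m)=-4w_D(m)$, such that for a suitable choice of the square root
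\begin{align*}
\Psi=\exp\Big(\sqrt{-D}\sum_{m,r\ge1}c(m)\leg{-D}{r}\frac{q^{mr}}r\Big)
\end{align*}
continues to a meromorphic modular form of weight 0 on $\Gamma_0(6)$ with a unitary character. It has no zeros or poles at the cusps. In the notation of \cite{BO} its divisor is $2Z_{-D,1}(-\frac1{24},\frac1{12})-2Z_{-D,1}(-\frac1{24},\frac5{12})$. These Heegner divisors run over both positive and negative definite forms of discriminant $-D$, on which the genus character is $+1$ and $-1$ respectively.\footnote{The description in \cite{OS} lists only the positive definite forms. The others must occur, since conjugating the coefficients of $\Psi$ turns it into $1/\Psi$.} Thus the root of a positive definite form $[6a,b,c]$ has multiplicity $\leg b3$. After labelling $\fp$ suitably, this says that
\begin{align}\label{div}
\operatorname{div}\Psi=H(\fp\fq)+H(\fp\bar\fq)-H(\bar\fp\fq)-H(\bar\fp\bar\fq).
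\end{align}
As the genus is 0, it follows that $\Psi=\prod_P(1-s/s(P))^{\ord_P\Psi}$.

Consider the modular function
\begin{align*}
\Phi(\tau):=\Psi\Big(\frac\tau2\Big)\Psi\Big(\frac{\tau+1}2\Big)\Big/\Psi(\tau)
\end{align*}
on $\Gamma_0(6)$. Let $b(n)=\sum_{mr=n}c(m)\leg{-D}r/r$. Since $\leg{-D}2=1$, the terms of $2b(2n)$ with $r$ even add up to $b(n)$. Hence $2b(2n)-b(n)=-8B_D(n)$, and
\begin{align}\label{logPhi}
\log\Phi=-\sqrt{-D}\sum_{r\ge1}\beta_D(r)s^r .
\end{align}

\emph{Proof of (1).} Write a point of $X_0(6)$ as $(E,C_2,C_3)$, where $C_l$ is a subgroup of order $l$ of the elliptic curve $E$. The Atkin--Lehner involution at 2 preserves \eqref{div}, so it changes $\Psi$ at most by a sign. Therefore
\begin{align*}
\Phi(E,C_2,C_3)=\frac{\Psi(E,C_2',C_3)\Psi(E,C_2'',C_3)}{\Psi(E,C_2,C_3)},
\end{align*}
where $C_2',C_2''$ are the other two subgroups of order 2. There are no zeros or poles of $\Phi$ at the cusps. At any zero or pole we must have $E=\C/\fa$ with $C_3=E[\fp]$ or $E[\bar\fp]$. The map to $X_0(3)$ is unramified at such points. So by \eqref{div}, the orders of the numerator and the denominator cancel when $C_2=E[\fq]$ or $E[\bar\fq]$. Thus at every zero or pole $P$ of $\Phi$, the group $C_2$ is the third subgroup of order 2.

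The product of $2^{12}\Delta(2\tau)/\Delta(\tau)$ over the three choices of $C_2$ is $-2^{12}$. Two of the factors generate $\fq^{12}$ and $\bar\fq^{12}$, so the third is a unit. By \eqref{s-Delta}, the function $s(1+9s)^3/(1+8s)$ therefore has valuation $-12$ at $P$. This forces $v(s(P))\le-3$. Since
\begin{align}\label{Phi-prod}
\Phi=\prod_P(1-s/s(P))^{\ord_P\Phi},
\end{align}
we get $v(\beta_D(r))\ge3r-v(r)\ge2r$ from \eqref{logPhi}.

\emph{Proof of (2).} By \eqref{logPhi} and \eqref{Phi-prod}, the sum in (2) is a unit times the 2-adic logarithm of the value of $\Phi$ at the cusp $\frac12$. The cusps $\frac14$, $\frac34$ and $\frac12$ are equivalent, so this value is
\begin{align*}
\Psi(\tfrac12)=\prod_P\big(9+1/s(P)\big)^{\ord_P\Psi}.
\end{align*}
At a point of $H(\fp\fq)$, the second identity in \eqref{s-Delta} gives
\begin{align*}
\Big(9+\frac1s\Big)^6=3^{12}\frac{\Delta(\fq^{-1}\fa)^2\Delta(\fp^{-1}\fa)}{\Delta(\fa)\Delta(\fp^{-1}\fq^{-1}\fa)^2}.
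\end{align*}
This number generates $\bar\fp^{12}$, and its product over all classes $\fa$ lies in $K$. Treating the other three parts of \eqref{div} in the same way, we find that $\Psi(\frac12)^6$ is an element of $K$ generating $(\bar\fp/\fp)^{24h}$.

Let $e$ be the order of $\fp$ in the class group, and write $\fp^e=\pi\mathcal O$. Then $\Psi(\frac12)^6=\pm(\bar\pi/\pi)^{24h/e}$, and $\bar\pi/\pi\in\Z_2^\times$ because 2 splits in $K$. By genus theory the class group has 2-rank $t(D)-1$. So its quotient by a cyclic subgroup has 2-rank at least $t(D)-2$, and $v(h/e)\ge t(D)-2$. Hence $\log\Psi(\frac12)=4(h/e)\log(\bar\pi/\pi)$ tends to 0.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-omega}]
We write $\approx$ for equality up to a term that tends to 0 as $t(D)\to\infty$. For fixed $m$ and $p\ge5$, parts (2) and (3) of Lemma \ref{lem-rel} give $w_D(2m)\approx w_D(m)$ and
\begin{align*}
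w_D(pm)+\leg{-Dm^2}{p}p^{-1}w_D(m)+p^{-1}w_D(m/p)\approx(1+p^{-1})w_D(m).
\end{align*}
Also $w_D(3m)=0$. So, term by term,
\begin{align*}
\sum_{m\ge1}\frac{w_D(m)}{m^u}\approx\frac{w(D)}{1-2^{-u}}\prod_{p\ge5}\frac{1-\leg{-D}{p}p^{-1-u}}{(1-p^{-u})(1-p^{-1-u})}.
\end{align*}
We multiply by $\sum_{r\text{ odd}}\leg{-D}rr^{-1-u}$ and use $\leg{-D}3=1$. For each fixed $n$ this yields
\begin{align}\label{B-approx}
B_D(n)\approx w(D)\ell(n),\qquad\text{where}\quad \ell(n):=\sum_{\substack{mr=n\\3\nmid m,\ r\text{ odd}}}\frac1r .
\end{align}
By \eqref{s-id},
\begin{align*}
\log(1+8s)=4\sum_{3\nmid m}\log\frac{1+q^m}{1-q^m}=8\sum_{n\ge1}\ell(n)q^n .
\end{align*}
Now write
\begin{align*}
\sum_{r\ge1}\beta_D(r)s^r-w(D)\log(1+8s)=\sum_{r\ge1}\gamma_D(r)s^r .
\end{align*}
By \eqref{B-approx}, we have $\gamma_D(r)\approx0$ for each fixed $r$. By Lemma \ref{lem-CM}\,(1), we have $v(\gamma_D(r))\ge2r$ for all $D$ and $r$. Hence $\gamma_D(r)\approx0$ uniformly in $r$.

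We may therefore set $s=-\frac19$, and Lemma \ref{lem-CM}\,(2) gives $w(D)\log\frac19\approx0$. The 2-adic logarithm of $\frac19$ is not zero, so $w(D)\approx0$. It follows that $\beta_D(r)\approx0$ uniformly in $r$, and so $B_D(n)\approx0$ uniformly in $n$. By M\"obius inversion, $w_D(m)\approx0$ uniformly in $m$.

This proves that $w(M)\to0$ as $t(M)\to\infty$ through $M\equiv23\pmod{24}$. Since $w(M)=0$ unless $M\equiv2\pmod3$, Lemma \ref{lem-rel}\,(1) extends the conclusion to all $M$ with $4\nmid M$. Finally, $w(4^rM)$ differs from $\pm w(M)$ by a signed sum of the quantities in Lemma \ref{lem-rel}\,(2), taken at the indices $4^iM$ with $i<r$. All these indices have the same value of $t$, so the ultrametric inequality finishes the proof.
\end{proof}

\section{Proofs of the Theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorems \ref{thm-general} and \ref{thm-main}]
Put $\mu_r(n)=\sum_mm^{2r}N^0(m,n)$. We apply $\delta_z^{2r}$ to Lemma \ref{lem-PDE} and set $z=1$. By Lemma \ref{lem-G}, there is an $A_r\in\mathcal G$ with
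\begin{align*}
\sum_{n\ge1}\big(\mu_{r+1}(n)+(3n-1)\mu_r(n)\big)q^{3n-1}=\frac{\eta(6\tau)^{11}}{\eta(3\tau)^6}A_r(3\tau).
\end{align*}
This series lies in $\mathcal N_0$ by Corollary \ref{cor-eta}. By induction on $r$,
\begin{align*}
\sum_{n\ge1}\big(\mu_r(n)-(1-3n)^rp_\omega(n)\big)q^{3n-1}\in\mathcal N_0 .
\end{align*}
Theorem \ref{thm-omega} now shows that $\sum_n\mu_r(n)q^{3n-1}$ lies in $\mathcal N$ for $r=0$, and in $\mathcal N_0$ for $r\ge1$. The odd moments vanish by symmetry. So Theorem \ref{thm-general} holds for polynomials $\xi$. By Mahler's theorem, a continuous $\xi$ is a uniform limit of polynomials with the same value at 0, and the general case follows.

Theorem \ref{thm-main} is the case $\xi(m)=\binom{m+k-1}{2k-2}$, by \eqref{D-def}. Note that $\xi(0)=0$ for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first claim, take $\xi$ to be the indicator function of $a+2^e\Z_2$.

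For the second, let $C(z;q)=1/(J_1\Pi(z;q))$ be the crank generating function. Then \eqref{R-even} reads
\begin{align*}
XR_{\rm even}=C(-z^2;q^8)\frac{\varphi(1;q^2)}{\varphi(-z^2;q^2)}-R_1(-z^2;q^8).
\end{align*}
Since $\spt(n)$ is half the difference of the second crank and rank moments \cite{Andrews-spt}, we have
\begin{align*}
C(-z^2;q)-R_1(-z^2;q)=-X^2\sum_{n\ge1}\spt(n)q^n+O(X^4).
\end{align*}
Dividing by $X^2$ and letting $z\to i$, we obtain
\begin{align*}
\frac12\sum_{m,n}m\leg{-4}{m}N^0(m,n)q^n=\frac{A}{J_8}-\sum_{n\ge1}\spt(n)q^{8n},
\end{align*}
where
\begin{align*}
A=\tfrac14\delta_q\log\varphi(1;q^2)=G_2(q^2)-5G_2(q^4)+4G_2(q^8).
\end{align*}
The series $A$ is the limit of $A+2^{a-1}\big(G_2(q^{2^a})-G_2(q^{2^{a+1}})\big)$, and these are modular forms of weight 2 without constant term. By Corollary \ref{cor-eta}\,(1), we have $A(3\tau)/\eta(24\tau)\in\mathcal N_0$. Now apply Theorem \ref{thm-general} with $\xi(m)=m\leg{-4}m$.

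The density statements follow from \eqref{Landau} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-list}]
We work modulo 2 and put $Y=X^2$. By \eqref{R-exp}, $\D_k^0(n)$ is the coefficient of $X^{k-1}q^n$ in $R_1^0(z;q)$. We have $\varphi(z;q)^2\equiv\varphi(z^2;q^2)$. Also, for $d\in\{1,2\}$, identity \eqref{phi-diss} gives
\begin{align}\label{phi-unit}
\varphi(z^{2d};Q)\equiv u\,(1+QY^d\rho),\qquad u,\rho\in\F_2[Y^{2d}][[Q^4]],
\end{align}
with $u$ invertible.

\emph{The listed congruences hold.} By \eqref{R-even} and \eqref{phi-unit}, the series $XR_{\rm even}$ is congruent to a series in $q^8$ plus $u\sum_{i\ge0}(q^2Y\rho)^i$, for some $u,\rho\in\F_2[Y][[q^8]]$. So its coefficient of $q^n$ is divisible by $X^4$ if $n\equiv4\pmod8$, and by $X^6$ if $n\equiv6\pmod 8$. This gives the entries with $k=2$ and $k=4$.

Let $R^{(r)}$ be the part of $R_1^0(z;q)$ with $n\equiv r\pmod4$. In \eqref{R-odd} and \eqref{R-even} we write $1/\varphi(z^2;q^2)\equiv\varphi(z^2;q^2)/\varphi(z^4;q^4)$ and apply \eqref{phi-diss} to the numerator. We obtain
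\begin{align}
R^{(1)}&\equiv qJ_{16}\frac{\varphi(z^2;q^4)}{\varphi(z^4;q^4)},\qquad
R^{(2)}\equiv\frac{q^2XJ_{16}\,\psi(z^4;q^{16})}{\psi(z^2;q^8)\varphi(z^4;q^4)},\label{R12}\\
R^{(3)}&\equiv q^{-1}R_1^0(z^2;q^4)+\frac{q^3YJ_{16}\,\psi(z^4;q^{16})}{\varphi(z^2;q^4)\varphi(z^4;q^4)}.\label{R3}
\end{align}
Put $Q=q^4$. By \eqref{phi-unit}, each monomial of $R^{(1)}$ is $qQ^iY^{2i}$ or $qQ^{i+1}Y^{2i+1}$, with $i\ge 0$, times a monomial in $Y^2$ and $Q^4$. Hence the coefficient of $q^n$ is divisible by $Y^3$ if $n\equiv9\pmod{16}$, and by $Y^5$ if $n\equiv13\pmod{16}$. It contains no term $Y$, $Y^3$ or $Y^5$ if $n\equiv1\pmod{16}$. This gives the entries with $b=1,9,13$.

In the same way, the coefficient of $q^n$ in the last term of \eqref{R3} is divisible by $Y^3$ if $n\equiv11$ or $15\pmod{16}$. Therefore $\D_3^0(16n+11)\equiv\D_2^0(4n+3)$ and $\D_5^0(16n+15)\equiv\D_3^0(4n+4)$. The right sides are even by Andrews' parity result.

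\emph{There are no others.} From \eqref{R-exp} we have
\begin{align}\label{D-mod2}
\sum_{i\ge0}\D_k^0(k+2i)q^i\equiv\frac1{J_1}\sum_{l\ge0}\frac{q^{3l(l+1)/2+(k-1)l}}{(1+q^{2l+1})^{k-1}}.
\end{align}
For $i\le k+1$ only the term $l=0$ contributes. Let $0\le c<L/2$ with $c\equiv1-k\pmod{L/2}$. Then $(1+q)^{1-k}$ is congruent to $(1+q)^c$ times a series in $q^{L/2}$ with constant term 1. So in each class of $i$ modulo $L/2$, the first odd coefficient of the term $l=0$ occurs at the same place as the first odd coefficient of $(1+q)^c/J_1$. The parities of $p(0),\dots,p(28)$ give these places:
\begin{align*}
\begin{array}{c|l}
k&\text{first index in the classes } i\equiv0,1,\dots,L/2-1\\\hline
0\bmod4&0,\ 21,\ 2,\ 3\\
2\bmod4&0,\ 5,\ 10,\ 3\\
1\bmod8&0,\ 1,\ 18,\ 3,\ 4,\ 5,\ 6,\ 7\\
3\bmod8&0,\ 1,\ 2,\ 27,\ 28,\ 5,\ 6,\ 15\\
5\bmod8&0,\ 1,\ 10,\ 3,\ 12,\ 13,\ 6,\ 23\\
7\bmod8&0,\ 1,\ 2,\ 19,\ 4,\ 13,\ 22,\ 15
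\end{array}
\end{align*}
If the index $i$ is at most $k+1$, then $\D_k^0(k+2i)$ is odd, and there is no congruence on that class. The index exceeds $k+1$ for thirty pairs $(k,b)$. Fourteen of them are the entries of the theorem. The other sixteen are excluded by \eqref{D-mod2}, which shows that $\D_k^0(n)$ is odd for the following pairs $(k,n)$:
\begin{gather*}
(3,31),\ (5,19),\ (6,26),\ (7,35),\ (7,37),\ (8,50),\ (11,41),\ (11,99),\ (12,54),\\
(13,43),\ (15,53),\ (15,107),\ (16,58),\ (19,73),\ (19,75),\ (21,83).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
If $t(M)<T$, then $M$ is a square times a product of at most $T$ primes. Landau's estimate for such products, summed over the square factor, gives
\begin{align}\label{Landau}
\#\{M\le x:\ t(M)<T\}\ll\frac{x(\log\log x)^T}{\log x}.
\end{align}
Together with Theorem \ref{thm-main}, this proves the upper bound.

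For the lower bound we may take $j=1$. Let $r\in\{1,2\}$ with $r\equiv k\pmod2$, and put
\begin{align*}
\sum_Ma(M)q^M=\sum_{n\equiv r\,(4)}\D_k^0(n)q^{3n-1}.
\end{align*}
Modulo 2 we have $\psi(z;q)\equiv J_1^3\Pi(z;q)$ and $\varphi(z;q)\equiv\Pi(z;q)/\Pi(z;q^2)$. So by \eqref{R12} and Lemma \ref{lem-G}, this series is congruent to $\eta(3\tau)^{24r-8}A(3\tau)$ for some $A\in\mathcal G\cap\Z[[q]]$. Recall that $\eta(3\tau)^8\in S_4(\Gamma_0(9))$. By Lemma \ref{lem-G} again, there are finitely many cusp forms $\sum a_i(M)q^M$ of even weight, on some $\Gamma_0(9\cdot2^b)$, such that
\begin{align*}
v\Big(a(M)-\sum_ia_i(M)\Big)>0\quad\text{for all }M.
\end{align*}
We may take them to be eigenforms of all $T_n$ with $n$ prime to 6, with eigenvalues $\lambda_i(n)$.

By Theorem \ref{thm-list}, $\D_k^0(n)$ is odd for some $n\equiv2\pmod8$ if $k$ is even, and for some $n\equiv5\pmod{16}$ if $k$ is odd. Then $3n-1$ is neither a square nor twice a square. Hence $a(p_0^em)$ is odd for some prime $p_0\ge5$, some odd $e$ and some $m$ prime to $p_0$.

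The Hecke recurrence can be written as
\begin{align*}
\lambda_i(p^{l+1})=\lambda_i(p)\lambda_i(p^l)-\big(\lambda_i(p)^2-\lambda_i(p^2)\big)\lambda_i(p^{l-1}).
\end{align*}
Since $e$ is odd, it expresses $\lambda_i(p_0^e)$ as $\lambda_i(p_0)$ times an integral polynomial in $\lambda_i(p_0)$ and $\lambda_i(p_0^2)$, and this polynomial does not depend on $i$. So there are $\alpha\ge1$ and $\beta\ge0$ with
\begin{align*}
v\Big(\sum_i\lambda_i(p_0)^\alpha\lambda_i(p_0^2)^\beta a_i(m)\Big)\le0 .
\end{align*}
We apply the Chebotarev density theorem to Deligne's 2-adic representations attached to these forms. It gives a set $\mathcal P$ of primes of positive density, on which all $\lambda_i(p)$ and $\lambda_i(p^2)$ are as close as we wish to $\lambda_i(p_0)$ and $\lambda_i(p_0^2)$. Consequently
\begin{align*}
a\big(p_1\cdots p_\alpha\,(p_{\alpha+1}\cdots p_{\alpha+\beta})^2m\big)
\end{align*}
is odd for all distinct primes $p_l\in\mathcal P$ not dividing $6m$. Letting $p_1$ vary and fixing the others, we get $\gg x/\log x$ odd values of $\D_k^0(n)$ with $n\le x$.
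\end{proof}

\end{document}
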